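\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}_{k,\ell}}
\newcommand{\F}{\mathcal{F}}

\title[A short proof for uniform set partitions]{A Short Proof of the Erd\H{o}s--Ko--Rado Theorem for uniform set partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two partitions of a set into $\ell$ blocks of size $k$ are partially $2$-intersecting if some two points lie together in a block of each. Meagher, Shirazi and Stevens proved that, for $k\geq3$ and $\ell$ large, no partially $2$-intersecting family is larger than the family of partitions that keep a fixed pair together. We give a short proof, valid for $\ell\geq 6k^2$, that uses only the ratio bound and exchanges of two points. It also identifies the extremal families. Separately, we give a computer-free proof of their result for $k=3$ and all $\ell\geq3$.
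\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem~\cite{EKR} says that, when $n\geq 2k$, a family of pairwise intersecting $k$-subsets of an $n$-set can be no larger than the family of $k$-subsets through one point. Similar statements hold for permutations, subspaces, matchings and many other objects, and the book~\cite{GM} describes how eigenvalues are used to prove them. This paper concerns the version for uniform set partitions.

Put $n=k\ell$. A partition of $\{1,\dots,n\}$ into $\ell$ blocks of size $k$ is called a \textsl{$(k,\ell)$-partition}. These form a set $\U$, of size $u_{k,\ell}=n!/(k!^{\ell}\ell!)$. We identify a partition with the set of pairs $xy=\{x,y\}$ that lie inside its blocks. A family $\F\subseteq\U$ is \textsl{partially $2$-intersecting} if every two of its members have a pair in common. The canonical example is the family $S_e$ of all partitions containing a given pair $e$, and
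\begin{equation}\label{eq:star}
|S_e|=\binom{k\ell-2}{k-2}u_{k,\ell-1}=\frac{k-1}{n-1}\,u_{k,\ell}.
\end{equation}

Meagher and Moura~\cite{MM} conjectured that these families are the largest, as the case $t=2$ of a conjecture on partial $t$-intersection. (One must assume $\ell\geq k$, since otherwise all of $\U$ is partially $2$-intersecting.) The main theorem of Meagher, Shirazi and Stevens~\cite[Theorem 6.1]{MSS} confirms this for every $k\geq3$ and all sufficiently large $\ell$. They apply the ratio bound, and to find the least eigenvalue they classify the small representations of $\Sym(n)$, decide which of them occur, and combine a trace argument with Bender's asymptotic count of $01$-matrices. Building on this, Filmus and Lindzey~\cite{FL} showed that the $S_e$ are the only largest families for large $\ell$. Kupavskii~\cite{Kup} proved the conjecture for every $t$ and large $\ell$ by spread approximations, a method that rests on the spread lemma of Alweiss, Lovett, Wu and Zhang.

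Here we prove that \eqref{eq:star} is the maximum size whenever $k\geq3$ and $\ell\geq6k^2$. We keep the graph and the ratio bound from~\cite{MSS}, but find the least eigenvalue directly, by reading the eigenvalue equation at the largest entry of a suitable eigenvector. The proof is self-contained. It needs no representation theory, no estimate of the degree of the graph and no spread lemma.

\section{Overview of Method}\label{sec:overview}

Throughout, $\ell\geq k\geq3$. The graph $X_{k,\ell}$ has vertex set $\U$, and two partitions are adjacent when they have no pair in common. Its cocliques are the partially $2$-intersecting families. The group $\Sym(n)$ acts on it vertex-transitively, so every neighbourhood $N(P)$ has the same size $d$. The rows and the cyclic diagonals of an $\ell\times k$ array form adjacent partitions, so $d>0$. We work with the adjacency matrix divided by $d$, that is, with the operator
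\[
(Tf)(P)=\frac1d\sum_{Q\in N(P)}f(Q)
\]
on real functions on $\U$. It is symmetric, and it commutes with the action $(\sigma f)(P)=f(\sigma^{-1}P)$ of $\Sym(n)$. Set
\[
\rho=\frac{k-1}{n-k}.
\]

The \textsl{$P$-partners} of a point are the other $k-1$ points in its block of $P$. If $Q$ is a uniformly random neighbour of $P$, then by symmetry the $n-k$ points outside the $P$-block of $x$ are equally likely to be $Q$-partners of $x$. So each pair not in $P$ belongs to $Q$ with probability $\rho$. In terms of the characteristic function $v_e$ of $S_e$, this says
\begin{equation}\label{eq:Tv}
Tv_e=\rho(\one-v_e).
\end{equation}
Let $L$ be the span of the $v_e$. It contains $\one$, because $\sum_e v_e$ is constant. By~\eqref{eq:Tv}, the space $L$ is invariant under $T$, and the eigenvalues of $T$ on it are $1$ and $-\rho$.

We use the Delsarte--Hoffman ratio bound (see~\cite[Section 2.4]{GM}) in the following form.

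\begin{theorem}[Ratio bound]\label{thm:ratio}
If $-\rho$ is the least eigenvalue of $T$, then every coclique $\F$ satisfies $|\F|\leq\frac{k-1}{n-1}u_{k,\ell}$. If equality holds, then the characteristic function $v_\F$ is the sum of a constant and a $(-\rho)$-eigenvector.
\end{theorem}

\begin{proof}
Scale the inner product so that $\langle\one,\one\rangle=1$. Put $p=|\F|/u_{k,\ell}$ and $f=v_\F-p\one$. Then
\[
0=\langle v_\F,Tv_\F\rangle=p^2+\langle f,Tf\rangle\geq p^2-\rho\,p(1-p).
\]
Hence $p\leq\rho/(1+\rho)=(k-1)/(n-1)$, and equality forces $Tf=-\rho f$.
\end{proof}

It therefore suffices to show that every eigenvalue of $T$ on $L^\perp$ is greater than $-\rho$. Say that a transposition $s$ \textsl{negates} $f$ if $sf=-f$. In Section~\ref{sec:three} we show that an offending eigenvalue would have an eigenvector negated by each of three disjoint transpositions. When such a vector is summed over $N(P)$, most terms cancel, and each surviving neighbour contains two pairs from a short list. One prescribed pair has probability at most $\rho$, and in Section~\ref{sec:switch} we show that two are far less likely. Section~\ref{sec:least} carries out the cancellation and completes the proof. Section~\ref{sec:k3} is a supplement that covers the remaining values of $\ell$ when $k=3$.

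Each of these tools is known in other settings. Differences along disjoint transpositions serve as derivatives on $\Sym(n)$ in~\cite{FKLM}. Cancellation of this kind gives the eigenvalues of Kneser graphs (see, for instance,~\cite[Section 2]{KL}). The count in Section~\ref{sec:switch} is a switching argument in the style of McKay~\cite{McKay}.

\section{Eigenvectors of $X_{k,\ell}$ and disjoint transpositions}\label{sec:three}

The \textsl{pattern} of $P$ on a set $M$ of points is the partition of $M$ induced by $P$. Since all blocks have the same size, two members of $\U$ with the same pattern on $M$ differ by a permutation of the points outside $M$.

\begin{lemma}\label{lem:three}
Let $W\neq0$ be a $\Sym(n)$-invariant space of $\lambda$-eigenvectors of $T$, where $\lambda\leq-\rho$ and $W\cap L=0$. Then some nonzero $f\in W$ is negated by each of three disjoint transpositions.
\end{lemma}

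\begin{proof}
Choose a nonzero $f\in W$ that is negated by as many disjoint transpositions as possible, say $j$, and let $M$ be the set of $2j$ points that they move. If $s$ transposes two points outside $M$, then $f-sf\in W$ is negated by $j+1$ disjoint transpositions, so it is zero. Thus $f(P)$ depends only on the pattern of $P$ on $M$.

If $j=0$, then $f$ is constant and lies in $L$. If $j=1$, then the transposition fixes both patterns on $M$, so $f=-f$. Both cases are impossible.

Suppose $j=2$, with transpositions $(a\,a')$ and $(b\,b')$. Like $f$, the functions
\[
\varphi=v_{ab}+v_{a'b'}-v_{ab'}-v_{a'b},\qquad \psi=v_{ab}v_{a'b'}-v_{ab'}v_{a'b}
\]
depend only on the pattern on $M$ and are negated by both transpositions. Any such function vanishes on the patterns that contain $aa'$, or $bb'$, or no pair at all. Every other pattern is carried by the transpositions to $ab|a'|b'$ or to $ab|a'b'$. Take $P_1,P_2\in\U$ with these two patterns, respectively. As $(\varphi,\psi)$ equals $(1,0)$ at $P_1$ and $(2,1)$ at $P_2$, we can write $f=\alpha\varphi+\beta\psi$. Here $\beta\neq0$, since $f\notin L$.

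Let $q_i$ be the probability that a random neighbour of $P_i$ contains both $ab'$ and $a'b$. No neighbour of $P_i$ contains $ab$, so $(T\psi)(P_i)=-q_i$. Also $T\varphi=-\rho\varphi$ by~\eqref{eq:Tv}. At $P_1$ and $P_2$, the equation $\lambda f=Tf$ therefore reads
\[
\lambda\alpha=-\rho\alpha-\beta q_1,\qquad \lambda(2\alpha+\beta)=-2\rho\alpha-\beta q_2,
\]
which gives $\lambda=2q_1-q_2$. Let $c$ be a third point in the block of $P_2$ containing $a$ and $b$. Among the neighbours of $P_2$ that contain $ab'$, the pairs $a'b$ and $a'c$ occur equally often and never together. Hence $q_2\leq\rho/2$ and $\lambda\geq-\rho/2$, a contradiction.
\end{proof}

\section{Bound on the number of neighbours containing two pairs}\label{sec:switch}

The following count is the only place where the lower bound on $\ell$ enters.

\begin{lemma}\label{lem:switch}
Let $\ell\geq6k^2$, let $P\in\U$, and let $e,e'$ be distinct pairs. A random neighbour of $P$ contains both $e$ and $e'$ with probability less than $\rho/(2k+2)^2$.
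\end{lemma}

\begin{proof}
Write $e'=xy$ with $y\notin e$, and let $Q\in N(P)$ contain $e$ and $e'$. Choose a point $z\notin e\cup\{y\}$ that lies neither in the $P$-block of a $Q$-partner of $y$, nor in the $Q$-block of a $P$-partner of $y$. There are at least $n-3-2k(k-1)\geq n-2k^2$ choices. Exchanging $y$ and $z$ in $Q$ creates no pair of $P$, so $Q'=(y\,z)Q$ is a neighbour of $P$. It contains $e$ and $xz$.

We can recover $Q$ from $(Q',z)$. There are at most $\rho d$ possibilities for $Q'$, and $z$ is one of the $k-1$ partners of $x$ in $Q'$. So the probability in question is at most $\rho(k-1)/(n-2k^2)$. Finally,
\[
n-2k^2\geq6k^3-2k^2\geq4k^3+4k^2>(k-1)(2k+2)^2.\qedhere
\]
\end{proof}

\section{The least eigenvalue of $X_{k,\ell}$}\label{sec:least}

We now show that the eigenvector supplied by Lemma~\ref{lem:three} cannot exist.

\begin{lemma}\label{lem:cancel}
Let $\ell\geq6k^2$. If a nonzero $\lambda$-eigenvector $f$ of $T$ is negated by each of three disjoint transpositions $s_1,s_2,s_3$, then $|\lambda|<\rho$.
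\end{lemma}

\begin{proof}
Scale $f$ and choose $P$ so that $f(P)=1=\max|f|$. Then $\lambda$ is the average of $f$ over $N(P)$. Let $H=\langle s_1,s_2,s_3\rangle$, let $M_i$ be the set of two points moved by $s_i$, and put
\[
D_i=\{he: h\in H,\ e\in P,\ e\cap M_i\neq\emptyset\}.
\]
This is a union of at most $2k-2$ orbits of $H$, each containing a pair of $P$. At most two of these orbits, those joining $M_i$ to another $M_j$, have size $4$. The others have size at most $2$. Hence $|D_i\setminus P|\leq2k+2$.

Suppose that $Q\in N(P)$ is disjoint from $D_i$. Then $s_iQ\in N(P)$, because for each $e\in P$ the pair $s_ie$ either equals $e$ or lies in $D_i$, and so is not in $Q$. Moreover, the sets $D_j$ are $H$-invariant, so $Q$ and $s_iQ$ are disjoint from exactly the same $D_j$. Thus $Q\mapsto s_iQ$, with $i$ the least index such that $Q\cap D_i=\emptyset$, is an involution on the neighbours of $P$ that miss some $D_i$. It changes the sign of $f$, so these neighbours contribute zero to the average. Therefore $|\lambda|$ is at most the probability that a random $Q\in N(P)$ meets all of $D_1,D_2,D_3$.

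Such a $Q$ contains a pair $e\in D_1\setminus P$. Having only two points, $e$ misses $M_2$ or $M_3$. If $M_i$ is the first that it misses, then $Q$ also contains a pair $e'\in D_i\setminus P$, and $e'\neq e$. There are at most $(2k+2)^2$ choices for $(e,e')$, so Lemma~\ref{lem:switch} gives $|\lambda|<\rho$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\geq3$ and $\ell\geq6k^2$. The maximum size of a partially $2$-intersecting family of $(k,\ell)$-partitions is
\[
\binom{k\ell-2}{k-2}u_{k,\ell-1}.
\]
\end{theorem}

\begin{proof}
The eigenspaces of $T$ on $L^\perp$ are $\Sym(n)$-invariant. By Lemmas~\ref{lem:three} and~\ref{lem:cancel}, none of them has an eigenvalue $\lambda\leq-\rho$. So $-\rho$ is the least eigenvalue of $T$, and its eigenspace lies in $L$. Theorem~\ref{thm:ratio} gives the upper bound, and $S_e$ attains it by~\eqref{eq:star}.
\end{proof}

This completes the proof of the main theorem. The characterization of equality, first proved in~\cite{FL}, also follows quickly. As in that paper, we compare a member of the family with a nearby non-member.

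\begin{corollary}
For $k\geq3$ and $\ell\geq6k^2$, every partially $2$-intersecting family $\F\subseteq\U$ of maximum size is one of the $S_e$.
\end{corollary}

\begin{proof}
Equality holds in Theorem~\ref{thm:ratio}, so $v_\F\in L$, say $v_\F=\sum_e w_ev_e$. Choose a transposition $(a\,b)$ that does not preserve $\F$, and put $g(x)=w_{ax}-w_{bx}$ for $x\neq a,b$. If $A\cup\{a\}$ and $B\cup\{b\}$ are distinct blocks of $P$, with $|A|=|B|=k-1$, then
\begin{equation}\label{eq:diff}
v_\F(P)-v_\F((a\,b)P)=\sum_{x\in A}g(x)-\sum_{x\in B}g(x).
\end{equation}
The left side lies in $\{0,\pm1\}$ and is not always zero. So $g$ is not constant, and changing one point of $A$ shows that its values differ by integers. Now let $A$ and $B$ carry the $k-1\geq2$ largest and smallest values of $g$. We find that the extreme values differ by $1$, and that the second largest equals the second smallest. Hence $g$ is constant except at one point $c$. After interchanging $a$ and $b$ if necessary, $g(c)$ exceeds the other values by $1$.

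By~\eqref{eq:diff}, every partition that contains $ac$ but not $ab$ is in $\F$. By~\eqref{eq:Tv} and Lemma~\ref{lem:switch}, every partition outside $S_{ac}$ has a neighbour of this kind. Therefore $\F\subseteq S_{ac}$, and the two families have the same size.
\end{proof}

\section{All values of $\ell$ for $k=3$}\label{sec:k3}

A second theorem of~\cite{MSS} extends the bound to every $\ell\geq3$ when $k=3$, with the help of a computer. Theorem~\ref{thm:main} covers $\ell\geq54$. For completeness we treat the other values by hand. Here we follow the trace argument of~\cite{MSS}, but obtain its two estimates from short injections. In this section $k=3$, $n=3\ell$ and $\rho=2/(n-3)$.

\begin{lemma}\label{lem:degree}
If $\ell\geq6$, then $u_{3,\ell}/d<14$.
\end{lemma}

\begin{proof}
Fix $P$, and let $E_t$ be the set of partitions that contain no pair from the first $t$ blocks of $P$. Fix $t<\ell$, call these pairs \textsl{forbidden}, and let $xy$ be a pair in block $t+1$. We claim that, for each $z\neq x,y$, at least as many members of $E_t$ contain $xz$ as contain $xy$.

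Suppose $Q\in E_t$ contains $xy$ but not $xz$, so it has blocks $\{x,y,w\}$ and $\{z,r,s\}$ with $r<s$. If $zw$ is not forbidden, replace them by $\{x,z,w\}$ and $\{y,r,s\}$. Otherwise replace them by $\{x,z,r\}$ and $\{y,w,s\}$; here $ws$ is not forbidden, because $zs$ is not. The result is in $E_t$ and contains $xz$ but not $xy$. The new block of $y$ has a point forming a forbidden pair with $z$ only in the second case, and then this point is $w$. So the map is injective, which proves the claim.

Since $x$ always has two partners, at most a fraction $2/(n-1)$ of $E_t$ contains $xy$. Hence $|E_{t+1}|\geq(1-\frac6{n-1})|E_t|$, and $u_{3,\ell}/d\leq\bigl(\frac{3\ell-1}{3\ell-7}\bigr)^\ell$. The logarithm of this bound is $\sum_{i\geq1}(7^i-1)/(i3^i\ell^{i-1})$, which decreases with $\ell$, and $(17/11)^6<14$.
\end{proof}

We use the following textbook facts~\cite{Sagan}. The irreducible real $\Sym(n)$-modules are the Specht modules $S^\mu$, and $\dim S^\mu$ is the number of standard tableaux of shape $\mu$. Inside the permutation module on $\mu$-tabloids, $S^\mu$ is spanned by the polytabloids. A polytabloid is nonzero, is negated by the transpositions within a column of its tableau, and is fixed by all permutations of the entries in columns of length one. The next lemma is a special case of known results on small character degrees~\cite{Rasala}.

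\begin{lemma}\label{lem:dim}
Let $\ell\geq6$. If $\mu\vdash n$ has at most $\ell$ parts and $\mu_1\leq n-3$, then $\dim S^\mu\geq m$, where $m=n(n-1)(n-5)/6$.
\end{lemma}

\begin{proof}
Suppose first that $\mu_1=n-j\geq n/2$. Given a standard tableau of shape $[n-j,j]$, keep its first row and write its second row, in order, into the lower rows of $\mu$. This shows that
\[
\dim S^\mu\geq\dim S^{[n-j,j]}=\frac{n-2j+1}{n+1}\binom{n+1}{j}.
\]
The right side is log-concave in $j$. It equals $m$ at $j=3$, and at $j=\lfloor n/2\rfloor$ it is at least $\binom{n+1}{6}/(n+1)\geq m$.

Now suppose that $\mu_1<n/2$. Every cell $(r,c)$ of $\mu$ has $r+c-1\leq(n+1)/2$: use $c<n/2$ if $r\leq2$, and $c\leq n/r$ if $3\leq r\leq n/3$. So $\mu$ has at most $\lceil n/2\rceil$ antidiagonals. The third has three cells, since $\mu_1\geq3$, $\mu_2\geq2$ and $\mu_3\geq1$. Filling the antidiagonals one after another, each in any order, gives a standard tableau. As $i!\geq2^{i-1}$ and $3!=\frac32\cdot2^2$, we get $\dim S^\mu\geq\frac32\cdot2^{\lfloor n/2\rfloor}$. At $n=18$ this is $768$, while $m=663$. When $n$ increases by $3$, the bound at least doubles and $m$ does not.
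\end{proof}

\begin{theorem}
For every $\ell\geq3$, the maximum size of a partially $2$-intersecting family of $(3,\ell)$-partitions is $(3\ell-2)u_{3,\ell-1}$.
\end{theorem}

\begin{proof}
For $\ell=3$ and $\ell=5$, the parallel classes of the affine plane of order $3$ and of a solution to Kirkman's schoolgirl problem form cliques of size $(n-1)/2$. A coclique meets each image of such a clique under $\Sym(n)$ at most once, and averaging gives the bound.

For the other $\ell$, by Theorem~\ref{thm:ratio} it suffices to rule out an eigenvalue $\lambda<-\rho$. Let $W\cong S^\mu$ be an irreducible submodule of its eigenspace. Among any $\ell+1$ points, two share a block, so a function negated by all transpositions of these points is zero. Hence $\mu$ has at most $\ell$ parts. Also $\mu_1\leq n-3$ by Lemma~\ref{lem:three}, since otherwise every $\mu$-tabloid is fixed by one of any three disjoint transpositions.

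The function $\varphi$ from Section~\ref{sec:three} is a nonzero image of a polytabloid of shape $[n-2,2]$ under $e\mapsto v_e$. So $-\rho$ has multiplicity at least $n(n-3)/2$, and
\begin{equation}\label{eq:trace}
\frac{u_{3,\ell}}{d}=\operatorname{tr}T^2>1+\frac{4}{(n-3)^2}\left(\frac{n(n-3)}2+\dim S^\mu\right).
\end{equation}
If $\ell\geq6$, then by Lemma~\ref{lem:dim} the right side is at least
\[
1+\frac{2n(n+1)(n-4)}{3(n-3)^2}\geq2\ell+3\geq15,
\]
contrary to Lemma~\ref{lem:degree}.

Finally let $\ell=4$, so $u_{3,4}=15400$. If $Q\in N(P)$, then each block of either partition misses exactly one block of the other, so $d=(3!)^4=1296$. Now~\eqref{eq:trace} gives $\dim S^\mu\leq166$. By the hook length formula, the only shapes left are $[9,1,1,1]$, $[9,3]$ and $[6,6]$, of dimensions $165$, $154$ and $132$. In the first case a polytabloid gives a function that depends only on the pattern on four points and is negated by all their transpositions. Each pattern is fixed by one of these, so the function is zero, which is impossible.

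So $\mu=[12-j,j]$ with $j\in\{3,6\}$. By Young's rule, $W$ has a nonzero vector $f$ fixed by the stabilizer of a $j$-set $J$, and none fixed by the stabilizer of a $(j-1)$-set $R$. The \textsl{type} of a set in $P$ is the list of sizes of its nonempty intersections with the blocks. Then $f(P)=g(\text{type of $J$ in $P$})$ for some $g$. The function $P\mapsto\sum_{x\notin R}g(\text{type of $R\cup\{x\}$ in $P$})$ lies in $W$ and is fixed by the stabilizer of $R$, so it vanishes. For $j=3$ this gives
\[
g(3)+9g(21)=4g(21)+6g(111)=0,
\]
and for $j=6$ it gives
\begin{align*}
g(33)+6g(321)&=0, & 4g(321)+3g(3111)&=0,\\
g(3111)+6g(2211)&=0, & 2g(321)+2g(222)+3g(2211)&=0.
\end{align*}
As $f\neq0$, we may scale so that $g(3)=1$ or $g(33)=1$, and then $g(111)=2/27$ or $g(2211)=-1/27$, respectively. If $J$ is a union of blocks of $P$, then it has type $111$ or $2211$ in every neighbour of $P$. So $\lambda$ is $2/27$ or $-1/27$, and neither is less than $-\rho=-2/9$.
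\end{proof}

\section{Further work}

We have not optimized the threshold $6k^2$, and cancelling with more than three transpositions may lower it. The full conjectured range $\ell\geq k$ appears to need another idea: when $\ell=k$, no point $z$ is available for the exchange in Lemma~\ref{lem:switch}.

Our argument treats only partial $2$-intersection. For $t\geq3$, the chance that a random neighbour of $P$ in the corresponding graph keeps a $t$-set together depends on how $P$ splits that set, so~\eqref{eq:Tv} has no direct analogue. It would be interesting to know whether a weighted adjacency matrix, as proposed in~\cite{MSS}, can be combined with the cancellation used here to give an equally short proof of Kupavskii's theorem.

\begin{thebibliography}{99}

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko and R.~Rado.
Intersection theorems for systems of finite sets.
\emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

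\bibitem{FKLM}
Y.~Filmus, G.~Kindler, N.~Lifshitz and D.~Minzer.
Hypercontractivity on the symmetric group.
arXiv:2009.05503.

\bibitem{FL}
Y.~Filmus and N.~Lindzey.
Simple algebraic proofs of uniqueness for Erd\H{o}s--Ko--Rado theorems.
arXiv:2201.02887.

\bibitem{GM}
C.~Godsil and K.~Meagher.
\emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}.
Cambridge University Press, 2016.

\bibitem{KL}
P.~Keevash and N.~Lifshitz.
Sharp hypercontractivity for symmetric groups and its applications.
arXiv:2307.15030.

\bibitem{Kup}
A.~Kupavskii.
Erd\H{o}s--Ko--Rado type results for partitions via spread approximations.
arXiv:2309.00097.

\bibitem{McKay}
B.~D. McKay.
Subgraphs of random graphs with specified degrees.
\emph{Congr. Numer.}, 33:213--223, 1981.

\bibitem{MM}
K.~Meagher and L.~Moura.
Erd\H{o}s--Ko--Rado theorems for uniform set-partition systems.
\emph{Electron. J. Combin.}, 12:Research Paper 40, 2005.

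\bibitem{MSS}
K.~Meagher, M.~N. Shirazi and B.~Stevens.
An extension of the Erd\H{o}s--Ko--Rado theorem to uniform set partitions.
arXiv:2108.07692.

\bibitem{Rasala}
R.~Rasala.
On the minimal degrees of characters of $S_n$.
\emph{J. Algebra}, 45:132--181, 1977.

\bibitem{Sagan}
B.~E. Sagan.
\emph{The Symmetric Group}.
Second edition, Springer, 2001.

\end{thebibliography}

\end{document}
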